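\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathcal Q}
\def\F{\mathcal F}
\def\R{\mathcal R}
\def\e{\varepsilon}

\title{On the quasi-exact solvability of monodromy-free potentials with sextic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which even monodromy-free potentials with sextic growth have quasi-rational eigenfunctions, and which are Darboux transforms of
$$x^6-\nu x^2+\frac{l(l+1)}{x^2}.$$
Gibbons and Veselov showed by examples that neither property is automatic. We prove an index formula and a sharp inequality for the numbers of decaying and growing quasi-rational eigenfunctions, with equality exactly for the Darboux transforms. In particular, for integer $l$ and odd $\nu\ne\pm(2l+1)$ \emph{every} even monodromy-free potential is quasi-exactly solvable. For a given index and number of poles, and for all but finitely many $l$, we also count the potentials of each type and prove the Gibbons--Veselov conjecture on simple zeroes.
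\end{abstract}

\section{Introduction}

Let
$$L=-D^2+V(x),\qquad D=\frac{{\rm d}}{{\rm d}x},$$
be a Schr\"odinger operator with rational potential. It is called {\it monodromy-free} when the equation $L\psi=\lambda\psi$ has only meromorphic solutions, whatever the value of $\lambda$.

Duistermaat and Gr\"unbaum \cite{DG} proved that the decaying potentials with this property are Darboux transforms of zero. Oblomkov \cite{Ob} proved that those of the form $x^2+o(1)$ are, up to constants, Darboux transforms of $x^2$. No such description is known for faster growth (see the recent discussion in \cite{GM}).

Gibbons and Veselov \cite{GV} studied the even potentials
\begin{equation}\label{V}
V=x^6-\nu x^2+\frac{l(l+1)}{x^2}+\sum_a\frac{k_a(k_a+1)}{(x-a)^2}.
\end{equation}
Here $a$ runs over a finite set of non-zero points symmetric about the origin, and the multiplicities $k_a=k_{-a}$ are positive integers. We call
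$$n=\frac14\sum_a k_a(k_a+1)$$
the {\it level} of $V$. When all $k_a=1$ it is the number of pairs $\pm a$. For given $\nu$ and $l$ there are three natural sets of potentials of level $n$:
\begin{itemize}
\item $\mathbf M_n$ consists of those with trivial monodromy at all the points $a$;
\item $\mathbf S_n\subset\mathbf M_n$ consists of those with a {\it quasi-rational} eigenfunction, meaning one of the form $x^\sigma R(x)e^{\pm x^4/4}$ with rational $R$;
\item $\mathbf D_n$ consists of those obtained from a potential of level zero by a chain of Darboux transformations with quasi-rational eigenfunctions.
\end{itemize}
For integer $l$ the monodromy at the origin is trivial as well. We allow any $l\notin\frac12+\Z$, and keep this assumption throughout.

The main result of \cite{GV} is that, in contrast to the quadratic case, both inclusions $\mathbf D\subset\mathbf S\subset\mathbf M$ are proper, even for odd $\nu$. This is shown by examples of level at most one. Our aim is to describe the inclusions completely, for all levels and multiplicities.

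As in Turbiner's quasi-exactly solvable case $n=0$ \cite{Tur}, quasi-rational eigenfunctions can exist only on the grid of lines
\begin{equation}\label{grid}
\nu=2\mu-1+4M,\qquad \mu\in\{l+1,-l\},\quad M\in\Z .
\end{equation}
The pair $(\mu,M)$ is then unique, and we write $\mathbf M_n(\mu,M)$ when the parameters matter. For integer $l$ condition (\ref{grid}) says that $\nu$ is odd. Let $d$ and $d^*$ be the numbers of quasi-rational eigenfunctions with the factors $e^{-x^4/4}$ and $e^{x^4/4}$ respectively, counted with algebraic multiplicities (see section 3). We call $(d,d^*)$ the {\it type} of $V$.

\begin{theorem}\label{main}
The type of every potential $V\in\mathbf M_n(\mu,M)$ satisfies
\begin{equation}\label{rel}
d-d^*=M,\qquad dd^*\le n,
\end{equation}
and $dd^*=n$ if and only if $V\in\mathbf D_n$. If $l$ is real, then every pair of non-negative integers satisfying (\ref{rel}) is the type of some potential in $\mathbf M_n(\mu,M)$.
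\end{theorem}

\begin{cor}\label{sets}
Let $l$ be real, let $n\ge1$, and assume (\ref{grid}). Then
\begin{enumerate}
\item $\mathbf S_n=\mathbf M_n$ if and only if $M\ne0$, that is, $\nu\ne\pm(2l+1)$;
\item $\mathbf D_n=\mathbf S_n$ if and only if $M=0$ and $n=1$;
\item $\mathbf D_n$ is non-empty if and only if $M^2+4n$ is a perfect square.
\end{enumerate}
\end{cor}

Thus the examples from \cite{GV} with odd $\nu$ and no quasi-rational eigenfunctions are confined to two lines, where they occur at every level. On all the other lines of the grid, trivial monodromy alone implies quasi-exact solvability.

We can also count the potentials of each type. Put $\varphi(q)=\prod_{j\ge1}(1-q^j)$ and
\begin{equation}\label{Fm}
F_m(q)=\frac1{\varphi(q)^4}\Big(1+\sum_{j\ge1}(-1)^j\,\frac{m+2j}{m+j}\binom{m+j}{j}q^{j(m+j)}\Big).
\end{equation}

\begin{theorem}\label{count}
Fix $M$ and $n$. For all but finitely many $\mu\in\C$, every potential in $\mathbf M_n(\mu,M)$ has all $k_a=1$, and the number of these potentials of a given type $(d,d^*)$ with $d-d^*=M$ is the coefficient of $q^n$ in
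$$\binom{d+d^*}{d}\,q^{dd^*}F_{d+d^*}(q).$$
\end{theorem}

It was conjectured in \cite{GV} that for integer $l$ the Wronskians of the quasi-polynomial eigenfunctions of a level zero potential have only simple zeroes outside the origin. Theorem \ref{count} proves this, for each $M$, with finitely many possible exceptions $l$. We do not prove it for every integer $l$, and we show in section 8 that it fails for $l=\sqrt2-\frac12$.

The spaces of quasi-invariants used below come from \cite{Ch,CFV,Ob}, and the residue pairing on them is familiar from the work of Grinevich and Novikov \cite{GN}. An earlier quasi-exactly solvable sextic potential with an additional rational term was found by G\'omez-Ullate, Kamran and Milson \cite{GKM}. The proof of Theorem \ref{count} follows the large momentum approach to monster potentials of Conti and Masoero \cite{CM}. They showed that the poles condense into configurations of zeroes of Hermite Wronskians, and observed experimentally that a cubic perturbation separates the multiple ones.

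\section{The locus conditions and quasi-invariants}

Let $V$ have at most a double pole at $a$, and put $s=x-a$. By \cite{DG}, the equation $L\psi=\lambda\psi$ has two independent Laurent series solutions for every $\lambda$ if and only if
\begin{equation}\label{locus}
V\in\frac{k(k+1)}{s^2}+\C[[s^2]]+s^{2k+1}\C[[s]]
\end{equation}
for some integer $k=k_a\ge0$. These are the {\it locus conditions}; at a regular point $k=0$. The corresponding space of {\it quasi-invariants} is
$$\Q_a=s^{-k}\C[[s^2]]+s^{k+1}\C[[s]].$$

\begin{prop}\label{local}
Under the conditions (\ref{locus}):
\begin{enumerate}
\item $\Q_a$ is $L$-invariant and is its own annihilator in $\C((s))$ for the pairing ${\rm Res}\,fg\,{\rm d}s$;
\item every finite-dimensional $L$-invariant subspace of $\C((s))$ lies in $\Q_a$.
\end{enumerate}
Conversely, the locus conditions hold if $L$ preserves a subspace $\Lambda$ such that $s^N\C[[s]]\subset\Lambda\subset s^{-N}\C[[s]]$ for some $N$.
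\end{prop}

Indeed, $\Q_a$ consists of the series with exponents in
$$I=\{-k,-k+2,\dots,k-2\}\cup\{k,k+1,k+2,\dots\}.$$
We have $j\in I$ exactly when $-1-j\notin I$, which gives the statement about the annihilator. Multiplication by the regular part of (\ref{locus}) preserves $\Q_a$, and
$$\Big(-D^2+\frac{k(k+1)}{s^2}\Big)s^j=(k+j)(k+1-j)s^{j-2}.$$
If $j\in I$ and $j\ne-k,k+1$, then $j-2\in I$. So $\Q_a$ is invariant.

If $j\notin I$, then $j-2\notin I$ and the coefficient above is non-zero. Hence, for $f\notin\Q_a$, the lowest exponent outside $I$ occurring in $f$ drops by exactly 2 at each application of $L$. The series $f,Lf,L^2f,\dots$ are therefore independent, which proves (2).

For the converse, note that for large $j$ the operator $L-\lambda$ maps $s^{j+2}\C[[s]]$ bijectively onto $s^j\C[[s]]$. The induced map $\Lambda/s^{j+2}\C[[s]]\to\Lambda/s^j\C[[s]]$ has a kernel of dimension at least 2, and each element of this kernel lifts to a solution. This completes the proof.

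\section{Quasi-rational solutions and the index formula}

Let $V\in\mathbf M_n$, put $z=x^2$, and let $u(z)$ denote the sum over $a$ in (\ref{V}). Then
$$u=-2D^2\log\tau(x^2),\qquad \tau(z)=\prod_{\{\pm a\}}(z-a^2)^{k_a(k_a+1)/2},\qquad\deg\tau=n.$$
The function $u$ is regular at $z=0$ and is $O(1/z)$ at infinity. The degree of a rational function will mean its order of growth at infinity.

Since $V$ is even, the even and odd parts of $R$ in a quasi-rational eigenfunction give eigenfunctions separately. For an eigenfunction $x^\sigma r(z)e^{\pm x^4/4}$ with $r(0)\ne0,\infty$, the leading terms at zero and infinity give
$$\sigma\in\{l+1,-l\},\qquad \nu=\mp(2\sigma+4\deg r+3).$$
This is condition (\ref{grid}), which we assume from now on. The pair $(\mu,M)$ is unique because $2l+1$ is not an even integer. Hence every quasi-rational eigenfunction belongs to one of the $L$-invariant spaces
$$\F=x^\mu e^{-x^4/4}\,\C(z),\qquad \F^*=x^{1-\mu}e^{x^4/4}\,\C(z).$$

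Let $E\subset\F$ and $E^*\subset\F^*$ be the spans of the generalised eigenfunctions of $L$, or equivalently the sums of all finite-dimensional invariant subspaces. By definition
$$d=\dim E,\qquad d^*=\dim E^*.$$
The two spaces are exchanged by the symmetry
\begin{equation}\label{sym}
V(x)\mapsto iV(e^{i\pi/4}x),\qquad(\mu,M)\mapsto(1-\mu,-M).
\end{equation}

\begin{prop}\label{E}
The space $E$ consists of the functions $x^\mu e^{-x^4/4}r(z)$ which belong to $\Q_a$ for all $a\ne0$, with $r$ regular at zero and $\deg r\le M-1$. Every eigenfunction in $E$ has $r(0)\ne0$ and $\deg r=M-1$, so the eigenspaces are one-dimensional. The same holds for $E^*$, with $x^{1-\mu}e^{x^4/4}$ and $-M-1$ in place of $x^\mu e^{-x^4/4}$ and $M-1$.
\end{prop}

Indeed, in terms of $r$ the operator $L$ acts by
\begin{equation}\label{act}
r\mapsto-4zr''-(4\mu+2)r'+4z^2r'-4(M-1)zr+ur,
\end{equation}
so that
$$z^j\mapsto4(j+1-M)z^{j+1}-4j(j+\mu-\tfrac12)z^{j-1}+uz^j.$$
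It raises the degree by exactly one unless the degree is $M-1$. Since $\mu\notin\frac12+\Z$, it lowers the order at zero by exactly one unless the order is $0$. So in a non-zero finite-dimensional invariant subspace the largest degree is $M-1$ and the smallest order is $0$. By Proposition \ref{local} such a subspace also lies in every $\Q_a$.

Conversely, the space described in the statement is finite-dimensional, and it is invariant by (\ref{act}) and Proposition \ref{local}. The claim about $E^*$ follows from (\ref{sym}).

\begin{prop}\label{index}
For every $V\in\mathbf M_n(\mu,M)$ we have $d-d^*=M$.
\end{prop}

The proof is a Riemann--Roch argument. By (\ref{sym}) we may assume $M\ge0$. Choose one pole $a$ from each pair, and let $K=\sum k_a$ be the sum over the chosen poles. The space
$$J=\bigoplus_a s^{-k_a}\C[[s]]\big/s^{k_a}\C[[s]]$$
has dimension $2K$, and the sum of the residues defines a non-degenerate symmetric form on it. The image $\Q\subset J$ of $\bigoplus\Q_a$ has dimension $K$ and is its own annihilator.

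Put $\Pi=\prod(z-a^2)^{k_a}$ and consider the spaces
\begin{align*}
\Phi&=\{x^\mu e^{-x^4/4}p(z)/\Pi:\ \deg p<K+M\},\\
\Phi^*&=\{x^{1-\mu}e^{x^4/4}p(z)/\Pi:\ \deg p<K-M\},
\end{align*}
where $p$ is a polynomial. Laurent expansion at the chosen poles maps both spaces to $J$, and amounts to reducing $p$ modulo $\Pi^2$. So the images have dimensions $\min(K+M,2K)$ and $\max(K-M,0)$, which add up to $2K$. Moreover, $\Phi^*$ is mapped injectively.

For $\psi\in\Phi$ and $\phi\in\Phi^*$ we have
$$\psi\phi\,{\rm d}x=\rho(z)\,{\rm d}z,\qquad\deg\rho\le-2,$$
where $\rho$ is rational with poles only at the points $a^2$. By the residue theorem the two images are orthogonal. Hence $\Phi^*$ is the annihilator of the image of $\Phi$.

Now consider the pairing $\Phi\times\Q\to\C$. By Proposition \ref{E} its left kernel is $E$ and its right kernel is $\Q\cap\Phi^*=E^*$. Computing its rank in two ways gives $K+M-d=K-d^*$, as required.

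\section{The Darboux classes}

Let $\psi=x^\mu e^{-x^4/4}r(z)\in E$ be an eigenfunction with eigenvalue $\lambda$, and put $B=D-\psi'/\psi$, $B^\dagger=-D-\psi'/\psi$. The Darboux transformation replaces $L=B^\dagger B+\lambda$ by $\tilde L=BB^\dagger+\lambda$, with potential
$$\tilde V=V-2D^2\log\psi .$$

At a point $a\ne0$ the order of $\psi$ is $-k_a$ or $k_a+1$, so $\tilde V$ again has the form (\ref{V}), with $\tilde\tau$ proportional to $\tau r$. The locus conditions are preserved. For eigenvalues other than $\lambda$ the map $B$ gives two Laurent solutions. For $\lambda$ itself we have $1/\psi$ and $\psi^{-1}\int\psi^2$, and $\psi^2$ has no residue by Proposition \ref{local}. As in the case of level zero \cite{GV}, the new parameters are
\begin{equation}\label{par}
\tilde\nu=\nu-6,\qquad\tilde\mu=\mu+1,\qquad\tilde M=M-2,\qquad\tilde n=n+M-1.
\end{equation}
The inverse transformation uses the eigenfunction $1/\psi\in\tilde E^*$. By (\ref{sym}), every transformation with an eigenfunction from $E^*$ is such an inverse.

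Let $\chi$ and $\chi^*$ be the characteristic polynomials of $L$ on $E$ and $E^*$.

\begin{prop}\label{step}
The transformation above removes the root $\lambda$ once from $\chi$ and adds it to $\chi^*$. In particular, $(\tilde d,\tilde d^*)=(d-1,d^*+1)$. Both the polynomial $\chi\chi^*$ and the number $n-dd^*$ are invariant.
\end{prop}

Indeed, $B$ maps $\F$ to $\tilde\F$, $B^\dagger$ maps $\tilde\F^*$ to $\F^*$, and both intertwine $L$ and $\tilde L$. They induce injective maps
$$E/\C\psi\to\tilde E,\qquad\tilde E^*/\C\psi^{-1}\to E^*.$$
Hence $\tilde d\ge d-1$ and $\tilde d^*\le d^*+1$. Proposition \ref{index} gives $\tilde d-\tilde d^*=d-d^*-2$, so both maps are isomorphisms. Finally,
$$\tilde n-\tilde d\tilde d^*=n+(d-d^*)-1-(d-1)(d^*+1)=n-dd^*.$$

Starting from any $V\in\mathbf M_n(\mu,M)$, we can therefore make $d^*$ inverse transformations and arrive at a potential
\begin{equation}\label{top}
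V_0\in\mathbf M_{n-dd^*}(\mu-d^*,d+d^*)\quad\mbox{of type }(d+d^*,0).
\end{equation}
Its level cannot be negative, so $dd^*\le n$. If $dd^*=n$, then $V_0$ has level zero and $V\in\mathbf D_n$. Conversely, at level zero the inequality just proved gives $n-dd^*=0$, and by invariance this holds on all of $\mathbf D_n$. This proves the first part of Theorem \ref{main}.

Call the set of all potentials reached from $V$ by these transformations and their inverses the {\it Darboux class} of $V$.

\begin{prop}\label{class}
The map $V\mapsto\chi^*$ is a bijection from a Darboux class onto the set of monic divisors of its polynomial $\chi\chi^*$. In particular, each class contains exactly one potential with $d^*=0$. If $\chi\chi^*$ has $m$ roots, all simple, then the class contains $\binom md$ potentials of type $(d,m-d)$.
\end{prop}

To see this, take $V_0$ as in (\ref{top}). Since the eigenspaces are one-dimensional, the invariant subspaces $X$ of its space $E$ correspond bijectively, via their characteristic polynomials $\chi_X$, to the monic divisors of $\chi$. Inclusion of subspaces corresponds to divisibility. Put
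$$V_X=V_0-2D^2\log W(X),$$
where $W(X)$ is the Wronskian of a basis.

For an eigenfunction $\psi\in X$ we have $W(X)=\psi W(BX)$ up to a constant factor, as in Crum's formula \cite{Crum}. So $V_X$ is the result of successive transformations along any complete invariant flag in $X$, and it has $\chi^*=\chi_X$. A further transformation of $V_X$ in either direction is determined by its eigenvalue, and therefore just multiplies or divides $\chi_X$ by a linear factor. Thus the potentials $V_X$ are distinct and exhaust the class.

When $V_0$ has level zero and simple spectrum on $E$, these are exactly the potentials $V_I$ of \cite{GV}.

\medskip
{\bf Example.} Let $l=0$ and $n=1$. For $\nu=1$ we have $M=0$, and the locus condition is $12a^8-4a^4-1=0$. As computed in \cite{GV}, the two potentials with $a^4=1/2$ belong to $\mathbf D_1$, and the two with $a^4=-1/6$ have no quasi-rational eigenfunctions. Their types are $(1,1)$ and $(0,0)$. For $\nu=3$ we have $M=1$, and (\ref{rel}) forces the type $(1,0)$. So in this case $\mathbf S_1=\mathbf M_1$ and $\mathbf D_1$ is empty.

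\section{Real equilibria}

It remains to show that every type allowed by (\ref{rel}) occurs.

\begin{prop}\label{real}
For real $\mu$ and any $M$ and $n$, the set $\mathbf M_n(\mu,M)$ contains a potential with $dd^*=0$.
\end{prop}

By (\ref{sym}) we may assume $\mu<\frac12$. For poles $\pm x_1,\dots,\pm x_n$ of multiplicity one, the locus conditions are the critical point equations of the Calogero--Moser energy
$$\sum_i\Big(x_i^6-\nu x_i^2+\frac{(\mu-\frac12)^2}{x_i^2}\Big)+\sum_{i<j}\Big(\frac2{(x_i-x_j)^2}+\frac2{(x_i+x_j)^2}\Big).$$
In the chamber $0<x_1<\dots<x_n$ this function tends to $+\infty$ at the boundary and at infinity. So it has a minimum, and we take the corresponding potential.

Put $z_i=x_i^2$. An element of $E^*$ whose rational factor has negative degree is of the form
$$x^{1-\mu}e^{x^4/4}\sum_j\frac{c_j}{z-z_j}.$$
It belongs to $\Q_{x_i}$ when its Laurent series at $x_i$ has no constant term, that is, when
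$$\frac12\Big(z_i+\frac{\frac12-\mu}{z_i}\Big)c_i+\sum_{j\ne i}\frac{c_j}{z_i-z_j}=0.$$
The matrix of this system is the sum of a positive diagonal matrix and a real skew-symmetric one. It is therefore invertible, and all $c_j$ vanish.

An element of $E^*$ is thus determined by the polynomial part of its rational factor, so $d^*\le\max(-M,0)$. Together with $d-d^*=M$ this gives $dd^*=0$, and the proposition is proved.

Now let $(d,d^*)$ satisfy (\ref{rel}). Proposition \ref{real} provides a potential $V_0$ as in (\ref{top}). After $d^*$ Darboux transformations we obtain a potential of type $(d,d^*)$ in $\mathbf M_n(\mu,M)$. This completes the proof of Theorem \ref{main}.

Corollary \ref{sets} follows by inspecting the types. The set $\mathbf S_n$ misses only the type $(0,0)$, which occurs exactly when $M=0$. A non-zero type with $dd^*<n$ exists unless $M=0$ and $n=1$. The equations $d-d^*=M$, $dd^*=n$ have a non-negative integer solution exactly when $M^2+4n$ is a square.

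\section{Dressing the perturbed harmonic oscillator}

For Theorem \ref{count} we need a deformation of Oblomkov's theorem. In this section the variable is $\xi$, $D={\rm d}/{\rm d}\xi$, and potentials are considered up to additive constants.

For a partition $\kappa=(\kappa_1,\dots,\kappa_m)$ let $W_\kappa$ be the monic Wronskian of the Hermite polynomials $H_{k_i}$ with $k_i=\kappa_i+m-i$. It has degree $|\kappa|$. Oblomkov's theorem \cite{Ob} (see also \cite[section 2]{FV}) says that the monic polynomials $\tau$ for which $\xi^2-2D^2\log\tau$ is monodromy-free are exactly the $W_\kappa$, and that these are all different.

Let $A=\C[\xi][[t]]$, and let a bar denote reduction modulo $t$. Consider the potentials
\begin{equation}\label{adm}
V=U-2D^2\log\tau\in\C(\xi)[[t]],\qquad U\in\xi^2+tA,
\end{equation}
where $\tau$ is a monic polynomial in $\xi$ over $\C[[t]]$. We call $V$ {\it admissible} if the locus conditions hold at all the roots of $\tau$, which are Puiseux series in $t$. Note that $U$ is the termwise polynomial part of $V$. Also, $V$ modulo $t^h$ determines $\tau$ modulo $t^h$, since the expansion at infinity gives the power sums of the roots.

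\begin{prop}\label{def}
If $V$ is admissible, then $\bar\tau=W_\kappa$ for some $\kappa$. For every $U$ and $\kappa$ there is exactly one admissible $V$ with $\bar\tau=W_\kappa$, and $\tau$ modulo $t^h$ depends only on $U$ modulo $t^h$. Moreover,
\begin{equation}\label{crum}
V=U^\circ-2D^2\log W(\psi_{k_1},\dots,\psi_{k_m})
\end{equation}
for some $U^\circ\in\xi^2+tA$, where $\psi_k\in Ae^{-\xi^2/2}$ is the eigenfunction of $-D^2+U^\circ$ which reduces to $H_ke^{-\xi^2/2}$.
\end{prop}

The proof is in four steps. We write $\mathcal L=e^{\xi^2/2}Le^{-\xi^2/2}$ and $n=\deg\tau$.

{\it Step 1: the reduction.} Let $V$ be admissible. Let $\R$ consist of those $f\in\tau^{-1}A$ for which $fe^{-\xi^2/2}\in\Q_a$ at all the roots $a$ of $\tau$. It contains $\tau A$. A root of multiplicity $k_a(k_a+1)/2$ imposes exactly that many conditions, and the whole set of conditions is Galois invariant. So $\R/\tau A$ is a direct summand of rank $n$ in the free $\C[[t]]$-module $\tau^{-1}A/\tau A$ of rank $2n$.

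Consequently $\bar\R=\R/t\R$ contains $\bar\tau\C[\xi]$ and has codimension $n$ in $\bar\tau^{-1}\C[\xi]$. By Proposition \ref{local} and Weierstrass division, $\mathcal L$ preserves $\R$, so $\bar{\mathcal L}$ preserves $\bar\R$. The converse part of Proposition \ref{local}, applied to the closure of $\bar\R e^{-\xi^2/2}$ in $\C((s))$ at each pole, shows that $\bar V$ is monodromy-free. Hence $\bar\tau=W_\kappa$.

{\it Step 2: lifting the eigenfunctions.} On a rational function of degree $j$ the operator $\bar{\mathcal L}$ acts as multiplication by $2j+1$, up to terms of lower degree. Therefore
\begin{equation}\label{simple}
\begin{array}{c}\bar{\mathcal L}\mbox{ has simple spectrum on every finite-dimensional}\\ \mbox{invariant subspace of }\C(\xi).\end{array}
\end{equation}
The filtration by degree now shows that $\bar\R$ has a basis of eigenfunctions with distinct eigenvalues. By Proposition \ref{local}, $\bar\R$ lies in the analogous space of quasi-invariants for $\bar V$. The latter also has codimension $n$, so the two spaces coincide, and $\bar\R$ contains every rational eigenfunction $\bar f$ of $\bar{\mathcal L}$.

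Since $\bar\R=\C\bar f\oplus(\bar{\mathcal L}-\bar\lambda)\bar\R$, ordinary perturbation theory lifts $\bar f$ to an eigenfunction $f\in\R$. If two lifts in $\C(\xi)[[t]]$ first differ by $t^jg$, then $(\bar{\mathcal L}-\bar\lambda)g\in\C\bar f$, and so $g\in\C\bar f$ by (\ref{simple}). Thus the lift is unique up to a scalar factor. The same argument shows that its class modulo $t^h$ depends only on $V$ modulo $t^h$. All of this holds equally for the factor $e^{\xi^2/2}$.

{\it Step 3: Darboux transformations.} Put $\psi=fe^{-\xi^2/2}$. By Weierstrass preparation, $\tau f$ is the product of a monic polynomial $\tilde\tau$ and a unit of $A$. So $V-2D^2\log\psi$ has the form (\ref{adm}), and it is admissible by the local argument of section 4. The inverse transformation uses the lift of $1/\bar\psi$.

We obtain a bijection between the admissible potentials reducing to $\bar V$ and those reducing to $\bar V-2D^2\log\bar\psi$. It preserves congruences modulo $t^h$ in both directions. Composing these bijections along the chain from $\xi^2$ to $\xi^2-2D^2\log W_\kappa$, we see that (\ref{crum}) parametrises the admissible potentials with $\bar\tau=W_\kappa$ by $U^\circ\in\xi^2+tA$.

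{\it Step 4: the map $U^\circ\mapsto U$.} Consider one transformation $V\mapsto V-2v'$, where $v=\psi'/\psi$ satisfies $v'+v^2=V-\lambda$. Suppose that $V$ changes by $t^h\delta$ modulo $t^{h+1}$, with $h\ge1$. Then $v$ changes by $t^h\eta$, where
$$\eta'+2\bar v\eta=\delta+{\rm const}.$$
Here $\eta=(g/\bar f)'$, where $(\bar{\mathcal L}-\bar\lambda)g=({\rm const}-\delta)\bar f$. By (\ref{simple}), $\eta$ is determined by $\delta$ and depends on it linearly.

Since $\bar v\sim-\xi$ at infinity, $\deg\eta=\deg\delta-1$ whenever $\deg\delta\ge1$. So the change $\delta-2\eta'$ of the new potential has the same leading term as $\delta$. It follows that changing $U^\circ$ by $t^h\delta$ changes $U$ by $t^hT\delta$ modulo $t^{h+1}$, where $T$ is a fixed unitriangular operator on $\C[\xi]/\C$. By successive approximation, $U^\circ\mapsto U$ is a bijection preserving congruences in both directions. This completes the proof.

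\begin{prop}\label{split}
Let $V$ be admissible, with $U=\xi^2+\sum_{j\ge1}t^jU_j$, where $\deg U_j\le j+2$ and $\deg U_1=3$. Then all the roots of $\tau$ are simple.
\end{prop}

We first show that $U^\circ$ satisfies the same degree conditions. They hold for $V$, because the coefficients of $V-U$ have negative degree. For a transformation in either direction, the Riccati equation for $v=\bar v+\sum t^jv_j$ reads
$$v_j'+2\bar vv_j=V_j-\lambda_j-\sum_{0<i<j}v_iv_{j-i}.$$
By induction $\deg v_j\le j+1$, so the conditions hold for $V-2v'$ too. Hence they hold for $U^\circ$. Let $c\xi^3$, $c\ne0$, be the leading term of $U_1^\circ$.

Next we use the Birkhoff normal form. Filter the differential operators with polynomial coefficients by total degree in $\xi$ and $D$. The commutator with $L_0=-D^2+\xi^2$ is diagonalisable on each piece of the filtration, and the commutator of operators of degrees $i+2$ and $j+2$ has degree at most $i+j+2$. So we can choose successively $S_j$ of degree at most $j+2$ such that
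$$G=e^{tS_1}e^{t^2S_2}\cdots$$
conjugates $-D^2+U^\circ$ to an operator commuting with $L_0$. The first equation is $[L_0,S_1]=-c\xi^3$ modulo lower degree, which gives
$$S_1=c\big(\tfrac12\xi^2D-\tfrac13D^3\big)+\mbox{terms of lower degree}.$$
We can then take $\psi_k=G(H_ke^{-\xi^2/2})$.

Let $b$ be a root of $W_\kappa$ of multiplicity $e$, and put $s=\xi-b$. Choose a basis $g_i=s^{e_i}+\cdots$, with distinct $e_i$, of the span of the functions $H_{k_i}e^{-\xi^2/2}$. This span is invariant under $L_0$, which lowers any order $j\ge2$ by exactly 2. Hence the set $\{e_i\}$ is the union of an initial segment of $0,2,4,\dots$ and an initial segment of $1,3,5,\dots$.

Give $s$, $D$, $t$ the weights $1$, $-1$, $3$. Then $t^jS_j$ has weight at least $2j-2$, and the only term of weight zero is $-ctD^3/3$. So the part of lowest weight of $Gg_i$ is $e_i!\,p_{e_i}$, where
$$\sum_jp_j\zeta^j=\exp(s\zeta-ct\zeta^3/3).$$
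The part of lowest weight of the Wronskian in (\ref{crum}) is therefore proportional to $W(p_{e_1},\dots,p_{e_m})$.

Since $p_0=1$ and $p_j'=p_{j-1}$, we may delete an index $0$ and lower all the other indices by one. Repeating this, we reach $W(p_1,p_3,\dots,p_{2k-1})$, where $k(k+1)/2=e$. After rescaling $s$ by a constant multiple of $t^{1/3}$, this is the $k$-th Yablonskii--Vorob'ev polynomial \cite{KO}, whose roots are all simple \cite{FOU}. By Hensel's lemma the Wronskian, and with it $\tau$, has $e$ distinct roots of the form $b+O(t^{1/3})$. This accounts for all the roots of $\tau$ reducing to $b$, and the proposition is proved.

\section{The sextic locus for large $l$}

For fixed $M$ and $n$, the assertions of Theorem \ref{count} are first-order statements about $\mu$ in the language of fields. By elimination of quantifiers, it is enough to prove them for one transcendental $\mu$ in an algebraically closed field of characteristic zero. Sections 2--4 are purely algebraic and hold over such a field.

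We take the field of Puiseux series in $\e$, with a non-archimedean absolute value such that $|\e|<1$, and put
$$\mu=\e^{-2},\qquad x=\e^{-1/2}y.$$
In the variable $y$ the potential becomes
$$\e^{-4}P(y)+\sum_a\frac{m_a}{(y-a)^2},\qquad m_a=k_a(k_a+1),$$
where
$$P=P_0+\e^2\big((1-4M)y^2-y^{-2}\big),\qquad P_0=(y^3-y^{-1})^2 .$$
The derivative $P_0'=2y^{-3}(y^4-1)(3y^4+1)$ has eight simple zeroes $w$, which we call {\it wells}. At each of them
\begin{equation}\label{third}
P_0'''(w)=24w^{-5}(5w^8-1)\ne0.
\end{equation}

\begin{prop}\label{large}
Over the Puiseux field, $\mathbf M_n(\mu,M)$ is in bijection with the set of quadruples of partitions of total size $n$. For each of these potentials all $k_a=1$, and $L$ has simple spectrum on $E$.
\end{prop}

We first locate the poles. The first locus condition at a pole $b$ is
$$\e^{-4}P'(b)=\sum_{c\ne b}\frac{2m_c}{(b-c)^3}.$$
Fix a pole $a$, and let $\rho$ be its distance from the set consisting of $0$ and the eight zeroes of $P'$. Multiply the condition by $m_b$ and sum over the poles with $|b-a|<\rho$. The mutual terms cancel. For these poles $|P'(b)-P'(a)|<|P'(a)|$, while any other pole is at distance at least $\rho$ from them. We obtain
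$$|\e|^{-4}|P'(a)|\le\rho^{-3}.$$
If $|a|\ne1$, then $\rho=|a|$ and $|P'(a)|\ge|a|^{-3}$, which is impossible. So $|a|=1$ and $|P'(a)|=\rho$, whence $\rho\le|\e|$. The zeroes of $P'$ are within $|\e|^2$ of the wells, so every pole is within $|\e|$ of a well.

Choose four wells $w_i$, one from each pair $\pm w$, and introduce local variables by
$$y=w_i+c_i\e\xi,\qquad c_i^4P_0''(w_i)=2.$$
The poles near $w_i$ are the roots of a monic polynomial $\tau_i(\xi)$ over $\C[[t]]$, where $t=\e^{1/N}$ for some $N$, and $\sum\deg\tau_i=n$. In the variable $\xi$ the potential is, up to a constant, $U^{(i)}-2D^2\log\tau_i$ with $U^{(i)}\in\xi^2+\e A$.

The poles near the other seven wells contribute to $U^{(i)}$ a term of the form $\e^2$ times a power series in $\e\xi$ and in the coefficients of the $\tau_j$, each multiplied by a positive power of $\e$. By Proposition \ref{def}, the locus conditions say that $\bar\tau_i=W_{\kappa^{(i)}}$ for some partitions $\kappa^{(i)}$, and that $\tau_i$ is the polynomial determined by $U^{(i)}$ and $\kappa^{(i)}$.

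For given partitions this is a fixed point problem for $(\tau_1,\dots,\tau_4)$. It is a contraction, since a change of order $t^h$ in the $\tau_j$ changes the $U^{(i)}$ by $O(t^{h+1})$. So it has exactly one solution for every $N$, and this solution is already defined over $\C[[\e]]$. This gives the bijection.

Now take $t=\e$. By Taylor expansion and (\ref{third}), each $U^{(i)}$ satisfies the hypotheses of Proposition \ref{split}. Hence all $k_a=1$.

Finally, take the well $w=1$, with $c=\frac12$. There the logarithmic derivative of $x^\mu e^{-x^4/4}$ in $\xi$ belongs to $-\xi+\e A$. So $E$ is identified with a finite-dimensional $\mathcal L$-invariant subspace of $\C(\xi)((\e))$. Its intersection with $\C(\xi)[[\e]]$ reduces to an invariant subspace of $\C(\xi)$ of the same dimension. By (\ref{simple}) the characteristic polynomial has simple roots already modulo $\e$. This completes the proof.

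\medskip
We can now finish the proof of Theorem \ref{count}. Let $f_m(q)$ be the generating function, by level, of the potentials of type $(m,0)$ for transcendental $\mu$. It does not depend on the choice of such $\mu$. By (\ref{top}) and Propositions \ref{class} and \ref{large}, the potentials of type $(d,d^*)$ have the generating function $\binom{d+d^*}{d}q^{dd^*}f_{d+d^*}$. Summing over the types gives, for every $M\in\Z$,
$$\sum_{d-d^*=M}\binom{d+d^*}{d}q^{dd^*}f_{d+d^*}(q)=\frac1{\varphi(q)^4}.$$
Multiply by $q^{M^2/4}\zeta^M$ and sum over $M$. Since $4dd^*+M^2=(d+d^*)^2$, we get
$$\sum_{m\ge0}q^{m^2/4}f_m(q)(\zeta+\zeta^{-1})^m=\frac1{\varphi(q)^4}\sum_{M\in\Z}q^{M^2/4}\zeta^M.$$
On the right we substitute the Chebyshev expansion
$$\zeta^M+\zeta^{-M}=\sum_{0\le j\le M/2}(-1)^j\frac{M}{M-j}\binom{M-j}{j}(\zeta+\zeta^{-1})^{M-2j},\qquad M\ge1.$$
Comparing the coefficients of $(\zeta+\zeta^{-1})^m$ gives $f_m=F_m$, and the theorem is proved.

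\medskip
{\bf Example.} On the lines $M=0$ the potentials without quasi-rational eigenfunctions are counted by $F_0$. By Gauss's identity,
$$F_0(q)=\frac1{\varphi(q)^2\varphi(q^2)}.$$
For all but finitely many $l$ the three sets therefore have the following sizes:
$$\begin{array}{c|rrrrrr}
n&1&2&3&4&5&6\\ \hline
\mathbf M_n&4&14&40&105&252&574\\
\mathbf S_n&2&8&28&78&202&476\\
\mathbf D_n&2&0&0&6&0&0
\end{array}$$

\section{Concluding remarks}

Theorem \ref{main} has no exceptional integer values of $l$, but the count in Theorem \ref{count} does. For $V=x^6-9x^2+2/x^2$ we have $\mu=-1$ and $M=3$, and (\ref{act}) gives $\chi(\lambda)=\lambda^3$. By Proposition \ref{class} the Darboux class then has four members instead of eight.

Multiple poles also occur for special parameters. Take the potential of level zero with $l=\sqrt2-\frac12$, $\mu=l+1$ and $M=5$. Put $s=z-1-\sqrt2$ and
$$r_1=s+\frac{s^2}{\sqrt2}-\frac{\sqrt2-1}{6}\,s^4,\qquad r_2=2s^3+s^4.$$
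The operator (\ref{act}), divided by $-4$, acts by
$$r_1\mapsto\sqrt2\,r_1+\Big(1-\frac{\sqrt2}6\Big)r_2,\qquad r_2\mapsto12(1+\sqrt2)\,r_1-4\sqrt2\,r_2 .$$
Its eigenvalues on this plane are distinct, so the plane is spanned by two eigenfunctions. Their Wronskian has a triple zero at $s=0$. Hence the conjecture of \cite{GV} does not extend to all real $l$, and a proof for all integer $l$ would have to use the arithmetic of $l$. That case remains open.

Sections 3 and 4 apply also when $x^6$ is replaced by $(x^3+bx)^2$. One replaces $x^4/4$ by $x^4/4+bx^2/2$ and ignores additive constants in the potential. The new terms in (\ref{act}) neither raise the degree nor lower the order at zero. So the relations (\ref{rel}) and the characterisation of $\mathbf D_n$ hold for a general even sextic polynomial part.

Finally, Proposition \ref{class} reduces the description of the locus over the grid to that of the potentials with $d^*=0$. For real $l$ these exist at every level. It would be interesting to find explicit formulas for them.

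\end{document}
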